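\documentclass[a4paper,11pt]{article}
\title{The equivariant blow-Nash classification of simple germs invariant under a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{lem}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\AS}{\mathcal{AS}}

\begin{document}

\maketitle

\begin{abstract}
We complete the equivariant blow-Nash classification of simple Nash germs invariant under a reflection: it coincides with the equivariant Nash classification, even if no condition is imposed on Jacobian determinants. Using the arc-analytic form of the equivalence, we then show that the two classifications coincide for all the representations of a finite group if and only if its Whitehead group is finite.
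\end{abstract}
\footnote{Keywords: simple invariant Nash germs, equivariant blow-Nash equivalence, arc spaces, equivariant virtual Poincar\'e series, Whitehead torsion.\\
{\it Mathematics Subject Classification:} 14B05, 14P20, 14P25, 32S15, 57Q10, 57S17.}

\section{Introduction}

Analytic equivalence of real function germs has moduli, and topological equivalence does not even separate $x^3$ from $x$. The blow-analytic equivalence of T.-C. Kuo \cite{Kuo} lies between the two. Its semialgebraic version is the blow-Nash equivalence of G. Fichou \cite{F1}, which J.-B. Campesato \cite{Cam} reformulated in terms of arc-analytic homeomorphisms with Jacobian determinant bounded above and below. Fichou proved that it preserves the corank and the index \cite{F2}, and that it agrees with analytic equivalence on simple germs \cite{F3}.

F. Priziac defined an equivariant version of this relation for any finite group $G$ in \cite{P1}. In \cite{P2}, he asked whether Fichou's theorem extends to germs invariant under the reflection $x_1\mapsto -x_1$, that is, to V. I. Arnold's list $A_k$, $B_k$, $C_k$, $D_k$, $E_6$, $E_7$, $E_8$, $F_4$ \cite{Arn}. Under the Jacobian condition, he separated many of these germs by equivariant zeta functions. The pairs $(A_{2k-1},B_k)$, $(D_{k+1},C_k)$ and $(E_6,F_4)$ remained undecided for infinitely many quadratic parts. For some of them the zeta functions are equal.

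We prove that the two classifications coincide on the whole list, without the Jacobian condition, and that a simple germ is never equivalent to a nonsimple one (Corollary \ref{reflection}). The same holds for every representation of a finite group which does not contain two distinct Galois conjugate irreducible summands (Theorem \ref{rigid}).

The statement is false for arbitrary representations. If $G$ has a real representation with irrational character, for instance if $G=\Z/5\Z$, we construct invariant germs $z^3+Q$ and $z^3+Q'$ of type $A_2$ which are not equivariantly analytically equivalent. They nevertheless correspond under an equivariant arc-analytic homeomorphism which is a Nash diffeomorphism off the origin and satisfies the Jacobian condition. This determines the finite groups for which the two classifications always agree: they are those whose Whitehead group is finite (Theorem \ref{groups}).

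Section \ref{nash} describes the equivariant Nash classes and section \ref{blow} fixes the equivalence relation. In section \ref{arcs}, we show that the signature of the Hessian on each fixed subspace is an invariant. We borrow two ideas of Fichou: the involution $t\mapsto -t$ on arcs \cite{F4}, and the evaluation of virtual Poincar\'e polynomials at $1$ \cite{F1}. The classification follows in section \ref{comparison}. Sections \ref{lens} and \ref{cusp} contain the counterexamples. Like J. Milnor's counterexample to the Hauptvermutung \cite{M1}, they start from homotopy equivalent lens spaces.

\section{Equivariant Nash classification of simple invariant germs}\label{nash}

Let $G$ be a finite group and $V$ an orthogonal representation of dimension $n$. All function germs are taken at the origin and vanish there. We call an invariant germ \emph{simple} if, once the action is forgotten, it is nonsingular or has an $ADE$ singularity.

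By the equivariant splitting lemma, a singular invariant germ $f$ is equivariantly analytically equivalent to
$$f_0(x)+|y_+|^2-|y_-|^2,\qquad (x,y_+,y_-)\in V_0(f)\oplus V_+(f)\oplus V_-(f)=V,$$
where the residual part $f_0$ has order at least $3$. The isomorphism classes of the three representations are invariants of equivariant analytic equivalence. The germ is simple when $V_0(f)=0$ or when $f_0$ is analytically equivalent to one of
$$\pm x^k,\quad x^2y\pm y^k\quad(k\geq3),\qquad x^3\pm y^4,\qquad x^3+xy^3,\qquad x^3+y^5 .$$

\begin{prop}\label{normal}
Let $f$ and $g$ be singular simple invariant Nash germs on $V$. Suppose that $V_\pm(f)\cong V_\pm(g)$ and that $f_0$ and $g_0$ are analytically equivalent, the action being forgotten. Then $f$ and $g$ are equivariantly Nash equivalent.
\end{prop}

\begin{proof}
Equivariantly analytically equivalent Nash germs are equivariantly Nash equivalent \cite[Theorem 2.4]{P2}. We may identify the representations $V_0(f)$ and $V_0(g)$, and it remains to compare $f_0$ and $g_0$ equivariantly. In one variable, the change of coordinate which extracts a $k$-th root of $\pm f_0$ is equivariant.

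In two variables, the image of $G$ in $O(2)$ preserves a nonzero cubic form. Hence it is trivial, or generated by a reflection, or its rotation subgroup has order $3$. There is nothing to prove in the first case.

In the second case, $f_0$ is even in $x_1$ and has cubic part $\alpha x_1^2x_2+\alpha' x_2^3$. By \cite{Arn}, it is equivariantly equivalent to $x_1^2x_2\pm x_2^k$ if $\alpha\neq0$. If $\alpha=0$, the coefficient of $x_1^4$ is nonzero, because $f_0$ is simple and parity excludes $x_1^3x_2$ and $x_1^5$. The normal form is then $\pm x_1^4+x_2^3$. These normal forms are pairwise inequivalent even without the action.

In the last case, the cubic part is $\mathrm{Re}(c\zeta^3)$ in a complex coordinate $\zeta$, with $c$ real if the group contains the conjugation. An equivariant rescaling gives $c=1$. The germ $\mathrm{Re}\,\zeta^3$ is $3$-determined, and it is equivariantly so, by averaging the vector field of the homotopy method.
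\end{proof}

In particular, when $G$ is generated by a reflection, the simple invariant germs are those of Arnold's list.

\section{Equivariant blow-Nash equivalence}\label{blow}

A map is arc-analytic if it sends analytic arcs to analytic arcs. In the spirit of \cite{Cam}, we express the equivalence through the homeomorphism alone.

\begin{de}\label{def}
Two invariant Nash germs $f,g$ on $V$ are \emph{weakly $G$-blow-Nash equivalent} if $f=g\circ h$ for an equivariant semialgebraic homeomorphism germ $h$ such that
\begin{itemize}
\item $h$ and $h^{-1}$ are arc-analytic,
\item $h$ is a Nash diffeomorphism from $\{f\neq0\}$ onto $\{g\neq0\}$.
\end{itemize}
They are \emph{strongly $G$-blow-Nash equivalent} if moreover $|\det dh|$ lies between two positive constants.
\end{de}

\begin{rem}\label{compare}
The Nash modifications of \cite{P1} are isomorphisms off the zero locus, and they lift analytic arcs \cite[Section 2]{KP2}. So the $G$-blow-Nash equivalence of \cite{P1,P2}, with or without the Jacobian condition, implies weak equivalence, and all our classification results apply to it. Our counterexamples are strong equivalences in the sense of Definition \ref{def}. We do not claim for them the further requirements that \cite{P1} places on the modifications.
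\end{rem}

The pairs left open in \cite{P2} can already be separated by a single arc, of the twisted kind used in \cite{DL}.

\begin{prop}
Let $G$ be generated by the reflection $x_1\mapsto-x_1$. If two singular invariant germs are weakly $G$-blow-Nash equivalent, their coefficients of $x_1^2$ are both zero or have the same sign.
\end{prop}

\begin{proof}
By equivariance, the first coordinate of the analytic arc $h(t,0,\dots,0)$ is odd in $t$ and the others are even. This arc is therefore $(ct,0,\dots,0)+O(t^2)$, and $\partial_1^2f(0)=c^2\,\partial_1^2g(0)$. Now exchange $f$ and $g$.
\end{proof}

This coefficient is nonzero for $A_{2k-1}$, $D_{k+1}$, $E_6$ and zero for $B_k$, $C_k$, $F_4$. To remove the Jacobian condition from the rest of the classification, and to treat other groups, we need finer invariants.

\section{Invariants from spaces of arcs}\label{arcs}

A semialgebraic subset of $\R^d$ is an $\AS$ set if every meromorphic arc lying in it for small $s<0$ also lies in it for small $s>0$. The virtual Poincar\'e polynomial $\beta$ is additive on $\AS$ sets and is invariant under bijections with $\AS$ graph. On compact Nash manifolds it is the Poincar\'e polynomial with coefficients in $\Z/2\Z$ \cite{MP}.

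For an $\AS$ set $X$ stable under a linear involution $\tau$, let $\beta^\tau(X)\in\Z[u][[u^{-1}]]$ be the equivariant virtual Poincar\'e series. We use the following facts from \cite{F4} (see also \cite[Section 4]{P2}).
\begin{itemize}
\item It is additive, and every $X$ is, modulo additivity and equivariant isomorphisms, an integral combination of compact nonsingular sets. For such a set of pure dimension $d$, the coefficient of $u^i$ is the dimension of the Borel cohomology group $H^{d-i}_\tau(X;\Z/2\Z)$.
\item $\beta^\tau(X\times\R^d)=u^d\beta^\tau(X)$ for any linear action on $\R^d$, and $\beta^\tau(\mathrm{point})=u/(u-1)$.
\item If $\tau$ has no fixed point on $X$, then $\beta^\tau(X)$ is a polynomial.
\end{itemize}

The next lemma answers, for involutions, a question raised in \cite{P2}. The Borel construction was used in \cite{P3} to define a different series with the same invariance.

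\begin{lem}\label{bij}
The series $\beta^\tau$ is invariant under equivariant bijections with $\AS$ graph.
\end{lem}

\begin{proof}
Put $X_k=(X\times S^k)/\tau$, the action on $S^k$ being antipodal. Analytic arcs lift to double coverings. Hence $X_k$ is an $\AS$ subset of a projective bundle over $\mathbb P^k(\R)$, and an equivariant bijection $X\to Y$ with $\AS$ graph induces a bijection $X_k\to Y_k$ with $\AS$ graph. It is thus enough to see that, coefficient by coefficient,
$$\beta^\tau(X)=\lim_{k\to\infty}u^{-k}\beta(X_k).$$
By additivity we may take $X$ compact and nonsingular of pure dimension $d$. Then $H_{i+k}(X_k)\cong H^{d-i}(X_k)\cong H^{d-i}_\tau(X)$ for $k>d-i$.
\end{proof}

Let $\mathcal L_l$ be the space of polynomial arcs of degree at most $l$ through $0\in V$, with the involution $\tau\gamma(t)=\gamma(-t)$.

\begin{lem}\label{taylor}
Let $\varphi$ be a semialgebraic arc-analytic germ, and let $c_k(\gamma)$ be the coefficient of $t^k$ in $\varphi\circ\gamma$. If $\gamma_s\in\mathcal L_l$ is meromorphic in $s$, so is $c_k(\gamma_s)$.
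\end{lem}

\begin{proof}
The function $c_k$ is semialgebraic. Assume the statement for smaller indices and put
$$q(s,t)=t^{-k}\Big(\varphi(\gamma_s(t))-\sum_{i<k}c_i(\gamma_s)t^i\Big).$$
This tends to $c_k(\gamma_s)$ as $t\to0$. Given $e$, the \L ojasiewicz inequality yields $q(s,s^M)-c_k(\gamma_s)=O(|s|^e)$ for large $M$, and $q(s,s^M)$ is then meromorphic. So the Puiseux expansions of $c_k(\gamma_s)$ on the two sides of $0$ are one and the same Laurent series.
\end{proof}

\begin{prop}\label{change}
Let $f=g\circ h$ be a weak equivalence, $m\geq1$ and $\xi=\pm1$. There are $L\geq l\geq m$ such that the sets
$$X=\{\gamma\in\mathcal L_L \mid f\circ\gamma=\xi t^m+\cdots\},\qquad Y=\{\delta\in\mathcal L_l \mid g\circ\delta=\xi t^m+\cdots\}$$
have finite partitions into $\tau$-stable $\AS$ sets $X_I$ and $Y_I$, with equivariant bijections $X_I\to Y_I\times\R^{|I|}$ having $\AS$ graph. The action on $\R^{|I|}$ is linear and $|I|\equiv n(L-l)\pmod 2$.
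\end{prop}

\begin{proof}
By the \L ojasiewicz inequality, the first two derivatives of $h$ are bounded by a negative power of $|f|$. So there is an integer $c$ such that they are $O(|t|^{-c})$ at distance $O(|t|^{m+1})$ from any arc on which $f$ has order $m$. We choose $c$ so that the same holds for $h^{-1}$ and $g$. Take $l=2c+m$ and $L=l+c$. For such arcs, the $l$-jet of $h\circ\gamma$ depends only on the $L$-jet of $\gamma$, and we obtain an equivariant surjection $\kappa:X\to Y$. Its graph is an $\AS$ set by Lemma \ref{taylor}.

For $\delta\in Y$, let $M(t)$ be the meromorphic matrix with columns
$$t^{-l-1}\big(h^{-1}(\delta+t^{l+1}e_i)-h^{-1}(\delta)\big).$$
Taylor's formula gives $M=dh^{-1}(\delta)+O(|t|^{l+1-c})$ and, for $v\in\R\{t\}^n$,
$$h^{-1}(\delta+t^{l+1}v)=h^{-1}(\delta)+t^{l+1}Mv+O(|t|^{L+1}).$$
Thus $\kappa^{-1}(\delta)$ is an affine subspace of $\mathcal L_L$. As $t^cM^{-1}$ is analytic, its dimension is $nc-\mathrm{ord}\det M$. The quotient $\det M/\det dh^{-1}(\delta)$ tends to $1$, and the Jacobian determinant of a homeomorphism does not change sign. Hence $\mathrm{ord}\det M$ is even.

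Order the sets $I$ of coordinates of $\mathcal L_L$. Let $Y_I$ consist of those $\delta$ for which $I$ is the first set such that the projection $\mathrm{pr}_I:\kappa^{-1}(\delta)\to\R^I$ is bijective. It is $\tau$-stable, since $\tau$ is diagonal. It is defined by rank conditions on finitely many coefficients of $M$, so it is an $\AS$ set by Lemma \ref{taylor}. Take $X_I=\kappa^{-1}(Y_I)$ and the bijection $(\kappa,\mathrm{pr}_I)$.
\end{proof}

Put
$$a_m^\pm(f)=(-1)^{nm}\chi_c\big(\{\gamma\in\mathcal L_m\mid f\circ\gamma=\pm t^m+\cdots\}\big).$$
Up to sign, these are the coefficients of the zeta functions of S. Koike and A. Parusi\'nski \cite{KP1}. The first point below is their invariance theorem, in the setting of Definition \ref{def}.

\begin{cor}\label{invariants}
Let $f$ and $g$ be weakly $G$-blow-Nash equivalent singular germs.
\begin{enumerate}
\item $a^\pm_m(f)=a^\pm_m(g)$ for all $m$.
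\item $\dim V_\pm(f)^H=\dim V_\pm(g)^H$ for every subgroup $H$ of $G$.
\end{enumerate}
\end{cor}

\begin{proof}
For the first point, apply $\chi_c$ to Proposition \ref{change}.

For the second, note that $h$ restricts to a weak equivalence on $V^H$. So we may take $H$ trivial. If $Q_{p,q}$ is a nondegenerate quadratic form of signature $(p,q)$, then for the antipodal action
$$\beta^\tau(\{Q_{p,q}=1\})=u^q(1+u+\cdots+u^{p-1}).$$
This is clear if $pq=0$. Otherwise write $Q_{p,q}=xy+Q_{p-1,q-1}$. The part $x\neq0$ contributes $u^{p+q-1}$, the part $x=0$ contributes $u\,\beta^\tau(\{Q_{p-1,q-1}=1\})$, and we conclude by induction.

Now take $m=2$ and $\xi=1$ in Proposition \ref{change}. The sets $X$ and $Y$ are products of such quadrics with vector spaces, and $\tau$ acts freely on them. By Lemma \ref{bij},
$$\beta^\tau(X)=\sum_I u^{|I|}\beta^\tau(Y_I),\qquad \beta^\tau(Y)=\sum_I\beta^\tau(Y_I).$$
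All the terms are polynomials. Setting $u=1$ gives $\dim V_+(f)=\dim V_+(g)$. The choice $\xi=-1$ deals with $V_-$.
\end{proof}

\section{Comparison of the simple germs}\label{comparison}

\subsection{The residual parts}

\begin{lem}\label{residual}
Let $f_0$ and $g_0$ be analytic germs of order at least $3$ in the same number of variables, with $f_0$ simple. If $a^\pm_m(f_0)=a^\pm_m(g_0)$ for all $m$, they are analytically equivalent.
\end{lem}

\begin{proof}
In one variable, the first nonzero pair $(a_m^+,a_m^-)$ gives the order and, if the order is even, the sign.

In two variables, write arcs as $(\sum x_it^i,\sum y_it^i)$. We use the usual recognition of $ADE$ germs from their jets \cite{AGV}. The number $a_3^+$ is $\chi_c$ of the level $1$ of the cubic part:
$$\begin{array}{c|ccccc}
\text{cubic part}&0&x^3&x^2y+y^3&x^2y&x^2y-y^3\\ \hline
a_3^+&0&-1&-1&-2&-3
\end{array}$$
The cubics $x^2y\pm y^3$ are $3$-determined. For $x^2y+y^3$, the arcs of order $4$ are given by $y_1=0$ and $x_1^2y_2=\pm1$, so $(a_4^+,a_4^-)=(2,2)$.

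Suppose the cubic part is $x^3$, and let $a,b,c$ be the coefficients of $y^4$, $xy^3$, $y^5$. The arcs of order $4$ are given by $x_1=0$ and $ay_1^4=\pm1$. Hence $(a_4^+,a_4^-)$ is $(2,0)$, $(0,2)$ or $(0,0)$ according as $a>0$, $a<0$ or $a=0$. The first two cases are the two forms of $E_6$. If $a=0$, then
$$a_5^+=-\chi_c(\{bx_2y_1^3+cy_1^5=1\}).$$
This equals $2$ if $b\neq0$ (type $E_7$), $1$ if $b=0\neq c$ (type $E_8$), and $0$ in the remaining, nonsimple, case.

Suppose finally that the cubic part is $x^2y$. The germ is equivalent either to $x^2y+\epsilon y^k$ with $k\geq4$ and $\epsilon=\pm1$, or to $x^2y$ up to arbitrarily high order. We regard the latter as the case $\epsilon=0$. For $m<k$, the numbers $a_m^\pm$ do not depend on $\epsilon$. For $m=k$, only the arcs with $y_1\neq0$ make a difference. Up to a sign independent of $\epsilon$, their contribution is as follows.
\begin{itemize}
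\item If $k$ is even, it is $\chi_c(\{\epsilon y_1^k=\pm1\})$.
\item If $k=2i+1$, it is $\chi_c(\{x_i^2y_1+\epsilon y_1^k=\pm1\})$, which equals $-1,-2,-3$ for $\epsilon=1,0,-1$.
\end{itemize}
So $k$ is the first index at which the numbers differ from those of $x^2y$, and the difference determines $\epsilon$.
\end{proof}

\subsection{Conclusion}

\begin{theo}\label{rigid}
Suppose that $V$ does not contain two non-isomorphic irreducible real subrepresentations with Galois conjugate characters. Let $f$ and $g$ be invariant Nash germs on $V$, with $f$ simple. Then $f$ and $g$ are weakly $G$-blow-Nash equivalent if and only if they are equivariantly Nash equivalent.
\end{theo}

\begin{proof}
Assume that they are weakly equivalent. A germ is nonsingular exactly when it has order $1$ on some arc. In that case both germs are equivariantly equivalent to nonzero invariant linear forms, hence to each other. Suppose then that both are singular.

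By Corollary \ref{invariants}, their Hessians have the same signature and $a_m^\pm(f)=a_m^\pm(g)$. For either sign, the zeta functions of $\varphi(x)\pm y^2$ determine those of $\varphi$ \cite[Corollary 2.5]{KP1}. Thus $a_m^\pm(f_0)=a_m^\pm(g_0)$, and $f_0$ and $g_0$ are analytically equivalent by Lemma \ref{residual}. In particular $g$ is simple.

Let $\chi$ be the character of an irreducible summand of $V$, and let $\chi^*$ be the sum of its distinct Galois conjugates. By Artin's induction theorem, $\chi^*$ is a rational combination of the characters $\mathrm{Ind}_H^G1$. For a subrepresentation $U$ of $V$, the hypothesis gives $\langle\chi_U,\chi\rangle=\langle\chi_U,\chi^*\rangle$, which therefore depends only on the numbers $\dim U^H$. Corollary \ref{invariants} now gives $V_\pm(f)\cong V_\pm(g)$, and Proposition \ref{normal} applies. The converse is clear.
\end{proof}

The hypothesis holds for all linear involutions, for finite reflection groups, for irreducible representations and for all representations of symmetric groups. With Remark \ref{compare}, we obtain the complete answer to the problem of \cite{P2}.

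\begin{cor}\label{reflection}
Let $G$ be generated by a reflection. An invariant Nash germ is $G$-blow-Nash equivalent in the sense of \cite{P1}, with or without the Jacobian condition, to a germ of the list $A_k,B_k,C_k,D_k,E_6,E_7,E_8,F_4$ if and only if it is equivariantly Nash equivalent to that germ.
\end{cor}

\section{A birational twist of lens spaces}\label{lens}

We now prepare the counterexamples. We construct two polynomials which differ by a birational involution, and which can be deformed into two inequivalent invariant quadratic forms.

\subsection{Cyclic groups}

Let $\Gamma$ be the group of $2d$-th roots of unity and let $a$ be prime to $2d$. Denote by $\C_a$ the plane on which $\zeta\in\Gamma$ acts as $\zeta^a$. For $m\geq2$, put
$$E=\C_1^m,\quad E'=\C_a^m,\quad U_1=E\oplus E',\quad U_2=\C_1^{m+1},\quad W=U_1\oplus U_2\oplus U_1\oplus U_2 .$$
We write $w=(w_1,w_2,y_1,y_2)\in W$ and $y=(y_1,y_2)$. Let $Q_W$ be the quadratic form which is $|\cdot|^2$ on the first copy of $E$ and $-|\cdot|^2$ on its orthogonal complement, with no mixed terms. Define $Q'_W$ in the same way from $E'$. Put
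$$\Omega(w)=|w_1|^2|w_2|^2,\qquad J_wy=\big(-\langle w_2,y_2\rangle w_1,\ \langle w_1,y_1\rangle w_2\big).$$
The operator $J_w$ is skew-symmetric, of rank at most $2$ and of norm $\sqrt{\Omega(w)}$. Let $s_v$ denote the reflection in $v^\perp$. On $\{\Omega\neq0\}$ we have the equivariant involution
$$\phi(w)=(w_1,w_2,s_{w_1}y_1,s_{w_2}y_2)=(w_1,w_2,\,y+2\Omega^{-1}J_w^2y).$$
The equivariant polynomial maps
$$\iota(w)=(w_1,w_2,|y_1|^2,|y_2|^2,\Omega y),\qquad \iota'(w)=(w_1,w_2,|y_1|^2,|y_2|^2,\Omega y+2J_w^2y)$$
satisfy $\iota'=\iota\circ\phi$ on $\{\Omega\neq0\}$, where they are injective, and $\iota'=\iota$ on $\{\Omega=0\}$.

We call a $C^1$ function on a unit sphere \emph{regular} if $0$ is a regular value. Equivalently, its homogeneous extension of degree $2$ has no critical point off the origin.

\begin{prop}\label{twist}
For a suitable $m$, there is a $\Gamma$-invariant $C^1$ function $\Theta_0$ such that the functions $P=\Theta_0\circ\iota$ and $P'=\Theta_0\circ\iota'$ on the sphere $S(W)$ have the following properties.
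\begin{enumerate}
\item They are regular, and so are their restrictions to $\{w_1=0\}$, $\{w_2=0\}$ and $\{w_1=w_2=0\}$.
\item They are joined to $Q_W$ and $Q_W'$ respectively by paths of regular $\Gamma$-invariant $C^1$ functions.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the choice of $m$.} Let $\Lambda=S(E)/\Gamma$ and $\Lambda'=S(E')/\Gamma$. Let $t$ be the standard generator of $\Gamma$ and let $b>0$ satisfy $ab\equiv1\pmod{2d}$. If $b^m\equiv1\pmod{2d}$, there is a homotopy equivalence $\Lambda'\to\Lambda$ inducing the identity of $\Gamma$. By the classical computation for lens spaces \cite[\S12]{M2}, its Whitehead torsion is, up to inversion, the class of the unit
$$\epsilon_m=(1+t+\cdots+t^{b-1})^m+\frac{1-b^m}{2d}\sum_{i=0}^{2d-1}t^i\ \in\ \Z[\Gamma].$$
Evaluating at the characters of $\Gamma$ shows that $\epsilon_m$ has augmentation $1$ and that $\epsilon_{km}=\epsilon_m^k$. As $\Z[\Gamma]/2$ is finite, we can choose $m$ with $\epsilon_m\equiv1\pmod2$. Write
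$$\epsilon_m^{\pm1}=1+2\vartheta,$$
the exponent being fixed below. The element $\vartheta$ has augmentation $0$.

\emph{Step 2: two complexes.} Put $j=2m+1$, $B=S(W)/\Gamma$ and $B^*=\{\Omega\neq0\}\subset B$. We have $\dim B=12m+3$. The universal cover of $B^*$ has the homotopy type of $S(U_1)\times S(U_2)=S^{4m-1}\times S^j$. So $\pi_j(B^*)=\Z$, with trivial action of $\Gamma$.

Fix $e\in S(U_1)$. Let $T\cong D^{j+1}\times S^j$ be the set of classes in $B$ of the rays through
$$(e,w_2,0,y_2),\qquad |w_2|\leq1,\quad |y_2|=1 .$$
Let $S_1\vee S_2\subset\partial T$ be the wedge of a sphere on which $y_2$ is constant and a sphere on which $w_2$ is constant. Then $S_1$ generates $\pi_j(B^*)$ and $S_2$ is null-homotopic in $B^*$.

Let $M$ be the mapping cylinder of a map $S_1\vee S_2\to\Lambda\vee S^j$ representing $[S^j]$ on $S_1$ and $\vartheta\cdot[S^j]$ on $S_2$. Map $\Lambda$ to $B^*$ by $v\mapsto(v,v,0,0)$, and map $S^j$ by the class of $S_1$. Since $\vartheta$ has augmentation $0$, this map and the inclusion of $S_1\vee S_2$ extend to $M\to B^*$. By general position, we may assume that $M$ is semialgebraically embedded in $B^*$ and meets $T$ exactly in $S_1\vee S_2$. The involution $\phi$ preserves $T\cap B^*$. Put
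$$K=T\cup M,\qquad K'=T\cup\phi(M).$$

The projection $T\to S^j$ is a simple homotopy equivalence. It has degrees $0$ and $1$ on $S_1$ and $S_2$. On $\phi(S_1)$ and $\phi(S_2)$ it has degrees $2$ and $-1$, for a suitable orientation of $S_1$. Indeed, a general fibre of $w_2\mapsto s_{w_2}y_2$ is a pair of antipodal points, and $j$ is odd. Up to simple homotopy relative to $\Lambda$, the complexes $K$ and $K'$ are therefore obtained from $\Lambda\vee S^j\vee S^j$ by attaching two $(j+1)$-cells, with respective matrices
$$\begin{pmatrix}1&0\\ \vartheta&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&2\\ \vartheta&-1\end{pmatrix}.$$
So $\Lambda\to K$ is a simple homotopy equivalence, and $\Lambda\to K'$ is a homotopy equivalence whose torsion is given by $1+2\vartheta$. We fix the exponent in Step 1 so that the composition $\Lambda'\to\Lambda\to K'$ is simple. The resulting maps of $\Lambda$ and $\Lambda'$ to $B$ induce the identity of $\Gamma$, because $\phi$ is equivariant.

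\emph{Step 3: their neighbourhoods.} Let $\widetilde K\subset S(W)$ be the preimage of $K$. Choose a semialgebraic $C^2$ function $\Theta_1\geq0$ with zero set $\iota(\widetilde K)$ \cite{DM}, and make it invariant by averaging. The set $\widetilde K\cap\{\Omega=0\}$ is a union of fibres of $\iota$. Hence the zero sets of $\Theta_1\circ\iota$ and $\Theta_1\circ\iota'$ in $B$ are $K$ and $K'$. Put $\Theta_0=\eta-\Theta_1$ with $\eta>0$ small. The first property follows from the semialgebraic Sard theorem.

By triangulation, $Z=\{P\geq0\}\subset B$ is a regular neighbourhood of $K$. Thus $K\to Z$ is a simple homotopy equivalence. As $K$ has codimension at least $3$, the boundary $\partial Z$ is connected and $\pi_1(\partial Z)\cong\pi_1(Z)$. Smooth $\partial Z$ by a small isotopy, and deform $\Lambda\to Z$ to a smooth embedding in the interior. By excision and duality, the complement in $Z$ of an open tubular neighbourhood of this embedding is an $h$-cobordism with zero torsion. By the $s$-cobordism theorem \cite{M2}, it is a collar.

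The embedding is homotopic in $B$ to the standard embedding of $\Lambda$, since both induce the identity of $\Gamma$. It is isotopic to it, since $\dim B\geq2\dim\Lambda+2$. So an ambient isotopy carries $Z$ to the tubular neighbourhood $\{Q_W\geq0\}$. Finally, two regular functions with the same sign everywhere are joined by a segment of regular functions. This proves the second property for $P$. The same argument applies to $P'$, $K'$ and $\Lambda'$.
\end{proof}

\subsection{Induced representations}

Let $C$ be a subgroup of $G$, acting on $W$ through a homomorphism $\psi:C\to\Gamma$. From now on $V=\mathrm{Ind}_C^GW$. We write its points as $x=(x_i)_{i\in G/C}$ with $x_i\in W$, and we put
$$Q(x)=\sum_iQ_W(x_i),\qquad Q'(x)=\sum_iQ'_W(x_i).$$
Let $\mathfrak p$ be the algebra of the endomorphisms of $V$ which preserve each subspace $\{w_1(x_i)=0\}$ and $\{w_2(x_i)=0\}$. A $C^1$ function on $S(V)$ is \emph{$\mathfrak p$-regular} if, at each $x\neq0$, the differential of its homogeneous extension of degree $2$ is nonzero on $\mathfrak px$. Note that $\mathfrak px$ is the intersection of those of the above subspaces which contain $x$.

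\begin{cor}\label{poly}
There is a $\Gamma$-invariant polynomial $\Theta$ such that the even $G$-invariant polynomials
$$p(x)=\sum_i\Theta(\iota(x_i)),\qquad p'(x)=\sum_i\Theta(\iota'(x_i))$$
are $\mathfrak p$-regular on $S(V)$, and are joined to $Q$ and $Q'$ respectively by polygonal paths of regular even $G$-invariant polynomials.
\end{cor}

\begin{proof}
Let $\widehat P$ and $\widehat P'$ be the homogeneous extensions of degree $2$ of $P$ and $P'$. They are $C^1$ on $W$, and even because $-1\in\Gamma$. By Proposition \ref{twist}, the functions $\sum\widehat P(x_i)$ and $\sum\widehat P'(x_i)$ are $\mathfrak p$-regular, and are joined to $Q$ and $Q'$ through regular even invariant $C^1$ functions. These properties are open in the $C^1$ topology, in which polynomials are dense. It remains to approximate both functions using one $\Theta$.

The components of $\iota$ and $\iota'$ are homogeneous of the same degrees, and $|w|^2=\nu\circ\iota=\nu\circ\iota'$ for an invariant polynomial $\nu$. Hence $\widehat P=\widehat\Theta\circ\iota$ and $\widehat P'=\widehat\Theta\circ\iota'$ off the origin, for one invariant $C^1$ function $\widehat\Theta$ on $\{\nu>0\}$. Multiply $\widehat\Theta$ by $\rho(\nu/\delta)$, where $\rho$ is smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. This changes $\widehat P$ and $\widehat P'$ by $O(\sqrt\delta)$ in $C^1$ norm. Now approximate by a polynomial and average over $\Gamma$.
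\end{proof}

\section{The germs $z^3+Q$ and $z^3+Q'$}\label{cusp}

We work near the origin of $V\oplus\R$, with coordinates $(x,z)$ and trivial action on $z$. The signs $\lesssim$ and $\asymp$ denote inequalities up to positive constant factors. A germ is \emph{admissible} if it is continuous, semialgebraic, arc-analytic, and Nash off the origin. We write $\Phi\approx\Phi'$ if $\Phi=\Phi'\circ h$ for an equivariant homeomorphism germ $h$ such that $h$ and $h^{-1}$ are admissible and $|\det dh|\asymp1$.

For an even invariant polynomial $q$ on $V$, put
$$N=|x|^2+z^4,\qquad F_q=N\,q(x/\sqrt N),\qquad f_q=z^3+F_q .$$
The function $F_q$ is rational and admissible. It is homogeneous of degree $2$ in $(x,z^2)$, and $\partial_zF_q=O(|z|^3)$. We have $f_Q=z^3+Q$, and we shall prove
$$f_Q\approx f_p\approx f_{p'}\approx f_{Q'}.$$
For the middle equivalence, we cut off the twist $\phi$ where $\Omega(x_i/\sqrt N)$ has size $N^{2/3}$. The error is then of size $N$, which is comparable there to $r^{3/2}$ for a rational function $r$. Such an error can be absorbed by $z^3+rz$.

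\subsection{Changes of coordinates}

Arc-analyticity will come from the following criterion, in the spirit of \cite{FKP}.

\begin{lem}\label{puiseux}
Let $s(t)$ be a bounded subanalytic map, defined for small $t\neq0$. Consider the polynomials $s_0$ formed by the terms of integral exponent, up to some order, of its Puiseux expansion for $t>0$. If each $s-s_0$ has the same integral or infinite order on both sides of $0$, then $s$ is analytic.
\end{lem}

\begin{proof}
Otherwise, let $\alpha$ be the first exponent at which the two expansions fail to be the same power series, and form $s_0$ up to order $\alpha$. If $\alpha$ is not an integer, $s-s_0$ has order $\alpha$ on one side. If it is an integer, $s-s_0$ has order $\alpha$ for $t<0$ and a larger order for $t>0$.
\end{proof}

The hypothesis holds if $|\mathcal E(t,s_0(t))|\asymp\omega(t)\,|s_0(t)-s(t)|$, with $\mathcal E$ arc-analytic and $\omega\not\equiv0$ analytic. We shall use it in this form.

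\begin{lem}\label{vertical}
Let $r_0$ be an admissible function germ on $V$ which is positive off the origin. Let $\Phi$ and $\Phi'$ be invariant admissible germs such that
$$\partial_z\Phi\asymp\partial_z\Phi'\asymp z^2+r_0(x),\qquad|\Phi(x,0)-\Phi'(x,0)|\lesssim r_0(x)^{3/2}.$$
Then $\Phi\approx\Phi'$.
\end{lem}

\begin{proof}
Integration gives
$$|\Phi(x,z_1)-\Phi(x,z_2)|\asymp(z_1^2+z_2^2+r_0)\,|z_1-z_2|,$$
and likewise for $\Phi'$. So the equation $\Phi'(x,z')=\Phi(x,z)$ has a unique small solution $z'$, and $z'^2+r_0\asymp z^2+r_0$. The map $h(x,z)=(x,z')$ is an equivariant semialgebraic homeomorphism. It is Nash off the origin, with Jacobian determinant $\partial_z\Phi(x,z)/\partial_z\Phi'(x,z')\asymp1$.

Along a nonconstant analytic arc through the origin, put $\omega=z^2+r_0$. The truncations $s_0$ of $z'$ satisfy $s_0^2\lesssim\omega$. Hence $|\Phi'(x,s_0)-\Phi(x,z)|\asymp\omega\,|s_0-z'|$, and $z'$ is analytic by Lemma \ref{puiseux}. The same applies to $h^{-1}$.
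\end{proof}

In the next lemma, either $\mathfrak a=\mathrm{End}(V)$ and $q$ is regular, or $\mathfrak a=\mathfrak p$ and $q$ is $\mathfrak p$-regular.

\begin{lem}\label{horizontal}
There are $\varepsilon>0$ and a $C^1$ function $\sigma$ on $S(V\oplus\R)\times[-\varepsilon,\varepsilon]$ with the following property. Let $D$ be an invariant rational function, without poles off the origin, such that $|D|\leq\varepsilon N$ and $|d_xD(Xx)|\leq\varepsilon\|X\|N$ for all $X\in\mathfrak a$. Then
$$f_q\ \approx\ f_q+D+z^4\,\sigma\Big(\frac{x}{\sqrt N},\frac{z^2}{\sqrt N},\frac DN\Big).$$
\end{lem}

\begin{proof}
Write $F=F_q$. Take a basis $(X_k)$ of $\mathfrak a$ which is orthonormal for the Hilbert--Schmidt product, and put
$$\Xi=N^{-1}\sum_kd_xF(X_kx)\,X_k\in\mathfrak a,\qquad \xi=\Xi x,\qquad\theta_s(x)=x+s\,\xi(x,z).$$
The matrix $\Xi$ is bounded. The field $\xi$ is equivariant and homogeneous of degree $1$ in $(x,z^2)$, hence Lipschitz in $x$. For small $s$, the map $\theta_s$ is thus bi-Lipschitz and $N\circ\theta_s\asymp N$. By Lemma \ref{puiseux}, $\theta_s^{-1}(x')$ is arc-analytic in $(x',z,s)$. Regularity and homogeneity give
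$$d_xF(\xi)+z^4=N^{-1}\sum_k\big(d_xF(X_kx)\big)^2+z^4\asymp N.$$

With $x'=\theta_s(x)$, consider
$$\mathcal E=F(x',z)+D(x',z)+sz^4-F(x,z).$$
We have $\xi=\Xi(1+s\Xi)^{-1}x'$, and this matrix lies in $\mathfrak a$. Consequently, whether $x$ or $x'$ is kept fixed,
$$\partial_s\mathcal E=d_xF(\xi)+z^4+O\big((|s|+\varepsilon)N\big)\asymp N .$$
Also $|\mathcal E|\leq\varepsilon N$ at $s=0$. If $\varepsilon$ is small, the equation $\mathcal E=0$ has therefore a unique small solution $s$ for given $(x,z)\neq0$, and also for given $(x',z)\neq0$. These solutions are Nash, and they are analytic along arcs by Lemma \ref{puiseux}.

We obtain an equivariant homeomorphism $h(x',z)=(x,z)$ such that $h$ and $h^{-1}$ are admissible. The Jacobian determinant of $h^{-1}$ is $\det d\theta_s$ times the quotient of the two derivatives $\partial_s\mathcal E$, so it is $\asymp1$. The equation reads $f_q\circ h=f_q+D+sz^4$. Finally, $s$ solves
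$$F(x',z)-F(\theta_s^{-1}x',z)+sz^4=-D(x',z),$$
whose left side is homogeneous of degree $2$ in $(x',z^2)$. The implicit function theorem gives $s$ the announced form.
\end{proof}

\subsection{The equivalence}

Put $\Omega_i=\Omega(x_i)/N^2$ and $\lambda_i=\Omega_i/N^{2/3}$. If $\mathfrak a=\mathrm{End}(V)$, let $r=N$. If $\mathfrak a=\mathfrak p$, let
$$r=N+\sum_i\frac{\Omega_iN^2}{\Omega_i^3+N^2}=N+N^{2/3}\sum_i\frac{\lambda_i}{1+\lambda_i^3}.$$
In both cases $r$ is rational and $N\leq r\lesssim N^{2/3}$. It is a subtraction-free expression in $N$ and, in the second case, the $\Omega(x_i)$. So its logarithmic derivatives along $N\partial_N$ and along the fields $Xx$, $X\in\mathfrak a$, are bounded. Put $r_0(x)=r(x,0)$. Then
$$z^2+r\asymp z^2+r_0 .$$
Indeed $r\asymp r_0$ where $z^4\leq|x|^2$, and both are $O(|z|^{8/3})$ elsewhere.

For small $\delta>0$, Lemma \ref{horizontal} applies to
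$$D_\delta=\delta\,\frac{z\,r}{1+v^6},\qquad v=\frac{|z|}{N^{1/3}}.$$
It provides a germ $\Phi_q=f_q+D_\delta+z^4\sigma\approx f_q$. The operator $z\partial_z$ is bounded on the three arguments of $\sigma$, and $\partial_zN=4z^3$. Therefore
$$\partial_z\Phi_q=3z^2+\delta r\,\frac{1-5v^6}{(1+v^6)^2}+O(|z|^3).$$
The fraction is bounded, and it exceeds $1/2$ for $v\leq1/2$. For $v\geq1/2$ we have $r\lesssim z^2$. So, for $\delta$ small enough,
\begin{equation}\label{key}
\partial_z\Phi_q\asymp z^2+r_0(x),\qquad\Phi_q(x,0)=F_q(x,0).
\end{equation}

\begin{prop}\label{path}
We have $f_Q\approx f_p$ and $f_{Q'}\approx f_{p'}$.
\end{prop}

\begin{proof}
Let $q$ and $q_1$ be even invariant polynomials, with $q$ regular, and take $\mathfrak a=\mathrm{End}(V)$. For small $|\eta|$, apply Lemma \ref{horizontal} with $D=D_\delta+\eta F_{q_1}$. By the computation above, we obtain a germ $\Phi\approx f_q$ with
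$$\partial_z\Phi\asymp z^2+|x|^2,\qquad \Phi(x,0)=F_{q+\eta q_1}(x,0).$$
Lemma \ref{vertical} gives $\Phi\approx\Phi_{q+\eta q_1}\approx f_{q+\eta q_1}$. So the class of $f_q$ is locally constant along a segment of regular polynomials, and we conclude by Corollary \ref{poly}.
\end{proof}

\begin{prop}\label{cut}
We have $f_p\approx f_{p'}$.
\end{prop}

\begin{proof}
Take $\mathfrak a=\mathfrak p$. Let $\Psi$ be the map which applies to the $y$-component of each $x_i$ the operator
$$R_i=(1+\mathcal J_i)(1-\mathcal J_i)^{-1},\qquad \mathcal J_i=\Omega_i^4N^{-4}J_{x_i},$$
and keeps the other coordinates. The operator $R_i$ is a rotation through the angle $2\arctan\lambda_i^{9/2}$ in the image plane of $J_{x_i}$. So $\Psi$ is equivariant and preserves $z$, $N$, $\Omega_i$, $D_\delta$ and the volume. It is rational without poles off the origin, and its inverse is obtained by changing the sign of $\mathcal J_i$. Hence $\Phi_p\circ\Psi\approx\Phi_p$.

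Since $N\partial_NR_i$ is bounded, the $x$-component of $\partial_z\Psi$ is $O(|z|^3/\sqrt N)$. Composition with $\Psi$ therefore adds only $O(|z|^3)$ to the $z$-derivatives of $F_p$ and of $z^4\sigma$. As in \eqref{key}, we get $\partial_z(\Phi_p\circ\Psi)\asymp z^2+r_0$.

Now let $z=0$. Put $u_i=x_i/\sqrt N$, and let $\widetilde u_i$ be its image under $R_i$. The polynomial $\Theta$ is Lipschitz on bounded sets, so
$$|\Phi_p\circ\Psi-\Phi_{p'}|\lesssim N\sum_i|\iota(\widetilde u_i)-\iota'(u_i)| .$$
If $\lambda_i\geq1$, the rotation $R_i$ is within $O(\lambda_i^{-9/2})$ of the half-turn which defines $\phi$. The $i$-th term of the sum is then $O(\lambda_i^{-9/2})$.

If $\lambda_i\leq1$, the rotation is within $O(\lambda_i^{9/2})$ of the identity, and $|\iota(u_i)-\iota'(u_i)|\lesssim\Omega_i\leq N^{2/3}$. The $i$-th term is then $O(\lambda_i^{9/2}+N^{2/3})$.

On the other hand,
$$r_0^{3/2}\asymp N^{3/2}+N\sum_i\min(\lambda_i^{3/2},\lambda_i^{-3}).$$
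Thus $|\Phi_p\circ\Psi-\Phi_{p'}|\lesssim r_0^{3/2}$ on $z=0$. Lemma \ref{vertical} gives $\Phi_p\circ\Psi\approx\Phi_{p'}$.
\end{proof}

\subsection{Conclusion}

\begin{theo}\label{groups}
For a finite group $G$, the following conditions are equivalent.
\begin{enumerate}
\item Every real representation of $G$ has a rational-valued character.
\item The Whitehead group of $G$ is finite.
\item On every representation of $G$, weakly $G$-blow-Nash equivalent simple invariant Nash germs are equivariantly Nash equivalent.
\item On every representation of $G$, strongly $G$-blow-Nash equivalent simple invariant Nash germs are equivariantly Nash equivalent.
\end{enumerate}
If they fail, there are two invariant polynomial germs of type $A_2$ which are not equivariantly analytically equivalent, but are strongly $G$-blow-Nash equivalent through a homeomorphism which is a Nash diffeomorphism off the origin.
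\end{theo}

\begin{proof}
By H. Bass's theorem \cite{Bass}, the Whitehead group is finitely generated, and its rank is the number of irreducible real representations minus the number of irreducible rational ones. This gives the equivalence of the first two conditions. Theorem \ref{rigid} shows that the first implies the third, which implies the fourth.

Suppose that the character $\chi$ of a real representation takes an irrational value at an element of order $d$. Let $C$ be the cyclic group generated by this element. The restriction $\chi|_C$ is not Galois invariant. So there are a character $\psi:C\to\Gamma$ and an integer $a$ prime to $2d$ such that $\psi$ and $\psi^a$ occur in $\chi|_C$ with different multiplicities $\mu$ and $\mu'$.

Carry out the construction of section \ref{lens} with these data. Propositions \ref{path} and \ref{cut} give $z^3+Q\approx z^3+Q'$. For these two germs, the representations $V_+$ are $\mathrm{Ind}_C^GE$ and $\mathrm{Ind}_C^GE'$. By Frobenius reciprocity, the scalar products of their characters with $\chi$ are $2m\mu$ and $2m\mu'$. They are not isomorphic, so the germs are not equivariantly analytically equivalent.
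\end{proof}

\begin{rem}
A cyclic group satisfies these conditions exactly when its order is $1$, $2$, $3$, $4$ or $6$. Our counterexamples have large dimension. We do not decide, for each individual representation outside the hypothesis of Theorem \ref{rigid}, whether the two classifications agree on it.
\end{rem}

\end{document}
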